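\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Pos}{\mathcal{P}}
\newcommand{\Neg}{\mathcal{N}}
\DeclareMathOperator{\lk}{lk}
\numberwithin{equation}{section}

\begin{document}
\title[A short proof of the linear independence of cables]{A short proof of the linear independence of cables in the solvable and bipolar filtrations}
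\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Davis, Park, and Ray proved that for each $n\ge1$ there are knots $K^1,K^2,\dots$, both $n$-solvable and $(n-1)$-bipolar, whose cables $\{K^i_{p,1}\}_{i,p\ge1}$ are linearly independent modulo the $(n.5)$-solvable knots and modulo the $(n+1)$-bipolar knots. We give a short, direct proof. It uses no robust doubling operators, first-order signatures, or higher-order Blanchfield forms. In their place are a linking number computation in a single $4$-manifold and an estimate that treats all summands of a linear combination at once.
\end{abstract}
\maketitle

\section{Introduction}

The (smooth) knot concordance group $\C$ consists of knots in $S^3$ under connected sum, where two knots are identified if they are the ends of a smooth annulus in $S^3\times[0,1]$. Its identity is the class of slice knots. For $p\ge1$, the cable $K_{p,1}$ is the curve on the boundary of a tubular neighborhood of $K$ representing $p$ longitudes plus one meridian; thus $K_{1,1}=K$. These cables are slice when $K$ is. For many other knots, linear independence among them is detected by signatures~\cite{Lit79} or by the $\Upsilon$-invariant~\cite{FPR19}.

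Davis, Park, and Ray showed that such independence also occurs far beyond the reach of these invariants. Their result concerns two descending sequences of subgroups of $\C$: the solvable filtration $\{\F_n\}$ of Cochran--Orr--Teichner~\cite{COT03} and the bipolar filtration $\{\B_n\}$ of Cochran--Harvey--Horn~\cite{CHH13}. Algebraic concordance invariants vanish on $\F_{0.5}$, Casson--Gordon obstructions vanish on $\F_{1.5}$, and $\tau$, $\varepsilon$, and $\Upsilon$ vanish on $\B_0$. The purpose of this paper is to give a simpler proof of their main theorem.

\begin{thmx}[{\cite[Theorem~A and Section~4]{DPR21}}]\label{thm:main}
Let $n\ge1$. There are knots $K^1,K^2,\dots$ whose cables $\{K^i_{p,1}\}_{i,p\ge1}$ lie in $\F_n\cap\B_{n-1}$ and are linearly independent in $\C/(\F_{n.5}+\B_{n+1})$. In particular, they are linearly independent both in $\F_n/\F_{n.5}$ and in $\B_{n-1}/\B_{n+1}$.
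\end{thmx}

The proof in~\cite{DPR21} constructs robust doubling operators by analyzing first-order signatures. It shows that cabling preserves robustness when certain polynomials are irreducible, and checks irreducibility using Mih\u{a}ilescu's solution of the Catalan conjecture. The operators are then applied to knots with rationally independent signature integrals. The conclusion comes from an independence theorem of Cochran--Harvey--Leidy~\cite[Theorem~7.7]{CHL11}, which rests on derived series localized at sequences of polynomials and on noncommutative Blanchfield forms.

We need none of these ingredients. Our knots are $n$-fold iterated doubles of sums of trefoils. Given a linear relation among their cables, we build one $4$-manifold $X$ and compute a von Neumann $\rho$-invariant of its boundary. Two observations keep the argument short.

First, one must show that the meridians of the successive companions survive in solvable quotients of $\pi_1(X)$. This is a local question. A linking number computation reduces it to the nonsingularity of the \emph{classical} Blanchfield form of a knot exterior in $\partial X$, regardless of how the exterior sits there. So the same $X$ serves for every stage and every summand.

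Second, there is no need to isolate one summand or to evaluate error terms exactly. We choose a coefficient system that detects the trefoils in \emph{every} positive summand and in \emph{no} negative summand. After negating the relation if necessary, the positive summands account for at least half of the bound on the total error, and their trefoils outweigh all of it. The price is that we use the Cheeger--Gromov bound, and hence a large number of trefoils.

The framework is not new. The scheme of following a curve down the derived series through an iterated infection is due to Cochran--Harvey--Leidy~\cite{CHL09}, building on~\cite{COT03}. Playing large signatures against the Cheeger--Gromov bound is an idea of Cochran--Teichner~\cite{CT07}. Coprime Alexander polynomials are used to separate $\rho$-invariants in~\cite{KK08,CHL11}. Our coefficient system is closest to that of Kim--Kim--Kim~\cite[Section~3]{KKK21}, who discard part of the first Alexander module of a $4$-manifold and cap off the unwanted summand with an $n$-solution. Our patterns, and the crossing change argument for bipolarity, are simplified from~\cite{DPR21}; see also~\cite[Section~3]{CHH13}.

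\subsection*{Outline}
Section~\ref{sec:background} states the general facts that we quote; beyond these we use only classical knot theory. In Section~\ref{sec:X} we construct $X$ and prove its two key properties (Theorem~\ref{thm:X}). Section~\ref{sec:proof} contains the examples and the proof of Theorem~\ref{thm:main}.

\subsection*{Notation and conventions}
Manifolds and embeddings are smooth and oriented. We write $U$ for the unknot, $-K$ for the reversed mirror image of $K$, $E(K)$ for the exterior, and $M(K)$ for the $0$-surgery. The derived series of a group is $G^{(0)}=G$, $G^{(j+1)}=[G^{(j)},G^{(j)}]$. The rational Alexander module is $\A(K)=H_1(\pi_1(E(K))^{(1)};\Q)$, on which the variable acts as conjugation by a meridian. We suppress base points and inclusion-induced maps, and use one symbol for a homomorphism and its restrictions.

\section{Background}\label{sec:background}

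\subsection{Von Neumann $\rho$-invariants}
A group $\Gamma$ is \emph{PTFA} if it has a finite normal series with torsion-free abelian quotients. Then $\Q\Gamma$ is an Ore domain~\cite[Proposition~2.5]{COT03}, so it embeds in a skew field of fractions $\K$, which is flat over $\Q\Gamma$. By a lemma of Strebel (\cite[p.~305]{Str74}; see~\cite[Lemma~4.4]{CH05}), the rank over $\K$ of a matrix with entries in $\Z\Gamma$ is at least the rank over $\Q$ of its augmentation. Applying this to cellular boundary maps gives
\begin{equation}\label{eq:rank}
\dim_\K H_j(Z,Z';\K)\le\dim_\Q H_j(Z,Z';\Q)
\end{equation}
for every finite CW pair $(Z,Z')$ and homomorphism $\pi_1(Z)\to\Gamma$.

To a closed $3$-manifold $M$ and a homomorphism $\phi\colon\pi_1(M)\to\Gamma$, Cheeger and Gromov~\cite{CG85} associate a real number $\rho(M,\phi)$, which changes sign with the orientation of $M$. For PTFA groups $\Gamma$ it has the following properties.
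\begin{enumerate}
\item[(R1)] If $M=\partial W$ with $W$ compact and $\phi$ extends to $\pi_1(W)$, then $\rho(M,\phi)=\sigma^{(2)}(W,\phi)-\sigma(W)$. The $L^2$-signature $\sigma^{(2)}(W,\phi)$ equals $l$ if the intersection form on $H_2(W;\K)$ is the orthogonal sum of a nonsingular metabolic form and $l$ copies of $\langle1\rangle$~\cite[Section~5]{COT03}.
\item[(R2)] Suppose that $\phi\colon\pi_1(M(K))\to\Gamma$ has abelian image. Then $\rho(M(K),\phi)$ is zero if $\phi$ is trivial, and otherwise equals $\rho_0(K)$, the average over $S^1$ of the Levine--Tristram signature function (\cite[Proposition~5.1]{COT04}; see~\cite[Section~2]{CHL09}). In particular, $\rho(M(U),\phi)=0$ for all $\phi$.
\item[(R3)] For each $M$ there is a constant $C$ such that $|\rho(M,\phi)|\le C$ for all $\Gamma$ and $\phi$~\cite{CG85}. See~\cite{Cha16} for a topological proof with explicit constants.
\end{enumerate}

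\subsection{Filtrations of $\C$}\label{sec:filtrations}
Let $K$ bound a disk $D$ in a compact connected $4$-manifold $V$ with $\partial V=S^3$ and $H_1(V)=0$. Suppose that $H_2(V)$ has a basis of closed connected surfaces embedded in the exterior $W$ of $D$. Then $D$ is trivial in $H_2(V,\partial V)$, so $\partial W=M(K)$. Since $V$ is obtained from $W$ by attaching a $2$-handle along a meridian $\mu$ of $K$, the exact sequence of $(V,W)$ gives
\begin{equation}\label{eq:W}
H_1(W)=\langle\mu\rangle\cong\Z,\qquad H_2(W)\cong H_2(V),\qquad H_3(W)=0.
\end{equation}
Say that a surface in $W$ has \emph{depth $n$} if its fundamental group maps into $\pi_1(W)^{(n)}$.

\begin{definition}[{\cite{COT03}, \cite[Definition~2.2]{CHH13}}]\label{def:filtrations}
The knot $K$ lies in $\F_n$ if $V$, $D$, and the basis can be chosen so that the basis consists of surfaces $A_1,B_1,\dots,A_k,B_k$ of depth $n$ with trivial normal bundles, disjoint except that $A_j$ meets $B_j$ transversely in one point. It lies in $\F_{n.5}$ if moreover the $A_j$ can be taken to have depth $n+1$.

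The knot $K$ lies in $\Pos_n$ (resp.\ $\Neg_n$) if they can be chosen so that $\pi_1(V)=1$ and the basis consists of disjoint surfaces $S_1,\dots,S_l$ of depth $n$ and self-intersection $+1$ (resp.\ $-1$). Finally, $\B_n=\Pos_n\cap\Neg_n$.
\end{definition}

Knots with zero Arf invariant lie in $\F_0$~\cite[Remark~1.3]{COT03}. A knot that can be unknotted by changing only positive (resp.\ negative) crossings lies in $\Pos_0$ (resp.\ $\Neg_0$)~\cite[Proposition~3.1]{CHH13}.

\subsection{Infection on knots}\label{sec:infection}
Let $\eta$ be an unknotted curve disjoint from a knot $R$. Replace a tubular neighborhood of $\eta$ by $E(K)$, matching the longitude and meridian of $\eta$ with the meridian and longitude of $K$, respectively. This \emph{infection} turns $R$ into the satellite knot $R_\eta(K)$.

\begin{proposition}[{\cite[Lemma~6.4]{CHL08}, \cite[Proposition~3.3]{CHH13}}]\label{prop:infection}
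Let $R$ be slice and let $n\ge0$ be an integer. If $K\in\F_n$, then $R_\eta(K)\in\F_n$. If also $\lk(R,\eta)=0$, then $R_\eta(K)\in\F_{n+1}$. The same holds with $\Pos$, $\Neg$, or $\B$ in place of $\F$.
\end{proposition}

\begin{proof}
Let $K$ bound $D\subset V$ as in Definition~\ref{def:filtrations}. A tubular neighborhood of $D$ is a $4$-ball, in whose boundary $R_\eta(K)$ appears as the slice knot $R$. So $R_\eta(K)$ bounds a disk in $V$ whose exterior $W'$ contains $W$, and we use the same surfaces. If $\lk(R,\eta)=0$, the generator $\mu$ of $H_1(W)$ is nullhomologous in $W'$. Then $\pi_1(W)$ maps into $\pi_1(W')^{(1)}$, and all depths increase by one.
\end{proof}

Now let $L$ be obtained from $R$ by infection with $K_1,\dots,K_m$ along the components $\alpha_1,\dots,\alpha_m$ of an unlink. Glue each $M(K_s)\times[0,1]$ to $M(R)\times[0,1]$ by identifying the surgery solid torus in $M(K_s)\times\{1\}$ with a tubular neighborhood of $\alpha_s$ in $M(R)\times\{1\}$. The result is the \emph{infection cobordism} $Y$ between $M(L)$ and $M(R)\sqcup\bigsqcup_sM(K_s)$. It deformation retracts onto the union of $M(L)$ and the $m$ solid tori. The $s$th solid torus is attached along $\partial E(K_s)$, and its meridian disk is bounded by the longitude of $K_s$. A Mayer--Vietoris argument shows that the signatures of $Y$ vanish, which gives the following formula.

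\begin{proposition}[{\cite[Lemma~2.3]{CHL09}}]\label{prop:additivity}
Let $\Gamma$ be PTFA and let $\phi\colon\pi_1(M(L))\to\Gamma$ kill the longitude of each $K_s$. Then $\phi$ extends uniquely to $\pi_1(Y)$, and
\[
\rho(M(L),\phi)=\rho(M(R),\phi)+\sum_s\rho(M(K_s),\phi).
\]
\end{proposition}

\section{The $4$-manifold of a relation among cables}\label{sec:X}

The next theorem contains all the four-dimensional topology that we need for independence. Part~(a) is essentially~\cite[Theorem~4.2]{COT03} together with its bipolar analogue in~\cite{CHH13}. Statements like~(b) are proved in~\cite{CHL09,CHL11} with higher-order Blanchfield forms. We prove both parts directly.

\begin{theorem}\label{thm:X}
Let $K_1,\dots,K_m$ be knots, let $p_s\ge1$ and $\epsilon_s=\pm1$, and suppose that
\[
L=\epsilon_1(K_1)_{p_1,1}\#\cdots\#\epsilon_m(K_m)_{p_m,1}
\]
lies in $\F_{n.5}+\B_{n+1}$. Then there is a compact connected $4$-manifold $X$ with boundary $M(U)\sqcup\bigsqcup_s\epsilon_sM(K_s)$ such that $H_1(X)$ is an infinite cyclic group $\langle t\rangle$, in which the meridian of $K_s$ represents $t^{\pm p_s}$.

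Moreover, let $G=\pi_1(X)$, let $N\subset G^{(1)}$ be any normal subgroup of $G$ such that $\Gamma=G/N$ is PTFA, and let $\phi\colon G\to\Gamma$ be the quotient map.
\begin{enumerate}
\item[(a)] If $G^{(n+1)}\subset N$, then $\sum_s\epsilon_s\,\rho(M(K_s),\phi)=0$.
\item[(b)] Suppose that $G^{(n)}\subset N$. Let $E(K)\subset\partial X$ be an embedded knot exterior whose fundamental group has nontrivial abelian image in $\Gamma$. If $\A(K)$ is nonzero and generated by $\eta\in\pi_1(E(K))^{(1)}$, then $\eta$ is nonzero in $H_1(N;\Q)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The knot $L$ is concordant to the sum of a knot in $\F_{n.5}$ and a knot in $\Pos_{n+1}$. Take the boundary connected sum of the corresponding pairs $(V,D)$ and add the concordance. The exterior $W$ of the resulting disk has boundary $M(L)$ and satisfies~\eqref{eq:W}. The group $H_2(W)$ has a basis of $2k+l$ surfaces $A_j,B_j,S_j$ as in Definition~\ref{def:filtrations}, with the $S_j$ disjoint from the others. All have depth $n$, the $A_j$ and $S_j$ have depth $n+1$, and $\sigma(W)=l$.

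The $(p,1)$ torus knot is trivial. Hence $L$ is obtained from $U$ by infection with the knots $\epsilon_sK_s$ along an unlink with $\lk(U,\alpha_s)=\pm p_s$. Let $X$ be the union of $W$ and the infection cobordism along $M(L)$. Up to homotopy, $X$ is obtained from $W$ by attaching $m$ solid tori along their boundaries. Each contributes a $3$-cell and a $2$-cell, the latter attached along a nullhomologous curve. So $H_1(X)=H_1(W)$ is generated by the class $t$ of the meridian $\mu$ of $L$, and the meridian of $K_s$, being parallel to $\alpha_s$, represents $t^{\pm p_s}$.

Fix $N$. Since $N\subset G^{(1)}$, the elements $\phi(\mu)$ and $\phi(\alpha_s)$ are nontrivial. Thus $H_*(\mu;\K)=0$. Likewise $H_*(X,W;\K)=0$, since the boundary of the $s$th relative $3$-cell is, up to a unit, $\phi(\alpha_s)-1$ times the $s$th relative $2$-cell. Applying~\eqref{eq:rank} to $(W,\mu)$, we obtain
\begin{equation}\label{eq:b2}
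\dim_\K H_2(X;\K)=\dim_\K H_2(W;\K)\le 2k+l.
\end{equation}

\smallskip
\noindent\textit{Proof of} (a). By Proposition~\ref{prop:additivity} and (R2), the sum in question equals $\rho(M(L),\phi)$, so it suffices to show that $\sigma^{(2)}(W,\phi)=l$. Applying~\eqref{eq:rank} to $(M(L),\mu)$ gives $H_1(M(L);\K)=0$. By duality, the intersection form on $H_2(W;\K)$ is nonsingular.

Let $\Sigma$ be the union of the disjoint surfaces $A_j$ and $S_j$. They lift to the $\Gamma$-cover because $G^{(n+1)}\subset N$, so $H_2(\Sigma;\K)\cong\K^{k+l}$. By~\eqref{eq:W} we have $H_3(W,\Sigma;\Q)=0$. Hence $H_3(W,\Sigma;\K)=0$ by~\eqref{eq:rank}, and the lifts are linearly independent in $H_2(W;\K)$. The lifts of the $S_j$ span $l$ copies of $\langle1\rangle$. Their orthogonal complement is nonsingular, has dimension at most $2k$ by~\eqref{eq:b2}, and contains the $k$-dimensional isotropic subspace spanned by the lifts of the $A_j$. It is therefore metabolic, and (R1) applies.

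\smallskip
\noindent\textit{Proof of} (b). Let $\widetilde X$ be the $\Gamma$-cover of $X$, so that $H_1(\widetilde X;\Q)=H_1(N;\Q)$. All chains below have rational coefficients. The image of $\pi_1(E(K))$ in $\Gamma$ is infinite cyclic, generated by the image $x$ of a meridian. So the preimage of $E(K)$ has a component $\widetilde E\subset\partial\widetilde X$ which is the infinite cyclic cover of $E(K)$ and has stabilizer $\langle x\rangle$. Represent $\eta$ by an embedded curve and let $\eta'$ be a parallel copy. Lift them to parallel curves in $\widetilde E$, denoted by the same letters.

Let $\Delta$ be the Alexander polynomial of $K$. Choose a $2$-chain $d$ in $\widetilde E$ with $\partial d=\Delta(x)\eta$, and put
\[
q(x)=\sum_{j\in\Z}(d\cdot x^j\eta')\,x^j.
\]
By definition, $q/\Delta\in\Q(x)/\Q[x^{\pm1}]$ is the classical Blanchfield pairing of $\eta$ with itself. This pairing is nonsingular~\cite{Bla57} and $\eta$ generates $\A(K)\ne0$. Thus $\Delta$ does not divide $q$ in $\Q[x^{\pm1}]$.

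Suppose that $\eta=0$ in $H_1(\widetilde X;\Q)$, and choose $2$-chains $c,c'$ in $\widetilde X$ with $\partial c=\eta$ and $\partial c'=\eta'$. For a $2$-cycle $y$ and a relative $2$-cycle $z$ in $\widetilde X$, write
\[
\lambda(y,z)=\sum_{g\in\Gamma}(y\cdot gz)\,g\in\Q\Gamma.
\]
Since $G^{(n)}\subset N$, all the surfaces $A_j,B_j,S_j$ lift to $\widetilde X$. Call the lifts $e_1,\dots,e_{2k+l}$. The matrix $(\lambda(e_a,e_b))$ has exactly one nonzero entry in each row and column, and that entry lies in $\pm\Gamma$. So it is invertible over $\Q\Gamma$. After adding a $\Q\Gamma$-linear combination of the $e_b$ to $c'$, we may therefore assume that $\lambda(e_a,c')=0$ for all $a$. Invertibility also shows that the $e_a$ are linearly independent in $H_2(X;\K)$, so by~\eqref{eq:b2} they form a basis. It follows that $\lambda(y,c')=0$ for \emph{every} $2$-cycle $y$.

Take $y=\Delta(x)c-d$, pushed into the interior along a collar in which $c$ and $c'$ are products. The intersections of $\Delta(x)c$ with the translates of $c'$ contribute $\Delta(x)u$ to $\lambda(y,c')$, for some $u\in\Q\Gamma$. The pushed-in copy of $d$ meets $gc'$ just where $d$ meets $g\eta'$, which can happen only for $g\in\langle x\rangle$. Hence
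\[
0=\lambda(y,c')=\Delta(x)u\pm q(x).
\]
Let $u_0\in\Q[x^{\pm1}]$ be the part of $u$ supported on $\langle x\rangle$. Left multiplication by $\Delta(x)$ preserves the span of each coset $\langle x\rangle g$, so $\Delta(x)u_0\pm q(x)=0$. Thus $\Delta$ divides $q$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

For $i\ge1$, plumb together two unknotted annuli, the first with $i+1$ full right-handed twists and the second with $i$ full left-handed twists. Let $R_i$ be the boundary of this genus one surface. Let $\eta$ be a small circle around the first annulus, disjoint from the surface, so that $\lk(R_i,\eta)=0$. We abbreviate $(R_i)_\eta(K)$ to $R_i(K)$, write $R_i^j$ for the $j$-fold iterate of this operation, and put
\[
\Delta_i(t)=\bigl(it-(i+1)\bigr)\bigl((i+1)t-i\bigr).
\]
The following facts are standard; compare~\cite[Sections~3 and~4]{DPR21} and~\cite[Section~4]{CHL11}.

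\begin{lemma}\label{lem:patterns}
Let $K$ be any knot.
\begin{enumerate}
\item The knot $R_i$ is slice, and $R_i(K)\in\Pos_0$.
\item The module $\A(R_i(K))$ is isomorphic to $\Q[t^{\pm1}]/(\Delta_i)$ and is generated by the meridian of $K$ in $E(K)\subset E(R_i(K))$.
\item The polynomials $\Delta_i(t^p)$, for $i,p\ge1$, are pairwise coprime.
\end{enumerate}
\end{lemma}

\begin{proof}
The knot $R_i(K)$ bounds the plumbed surface with its first annulus tied into $K$. With suitable orientations, the Seifert matrix $Q$ with respect to the cores $a,b$ of the annuli satisfies
\[
Q=\begin{pmatrix}i+1&1\\0&-i\end{pmatrix},\qquad
tQ-Q^T=\begin{pmatrix}(i+1)(t-1)&t\\-1&-i(t-1)\end{pmatrix}.
\]

(1) When $K=U$, the class $a-b$ is represented by an unknotted curve on the surface with self-linking $(i+1)-1-i=0$. Hence $R_i$ is slice. For any $K$, the two edges of the second band are oppositely oriented, so its left-handed twists consist of $2i$ positive crossings. Changing $i$ of them untwists the band. The surface then compresses along $b$ to a disk, so its boundary is the unknot.

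(2) The matrix $tQ-Q^T$ presents the Alexander module, with the circles around the two annuli as generators. Its off-diagonal entries are units, so either circle generates. Its determinant is $-\Delta_i(t)$.

(3) The roots of $\Delta_i(t^p)$ have absolute value $((i+1)/i)^{\pm1/p}$. If one of them is a root of $\Delta_j(t^q)$, then $(i+1)^q/i^q=(j+1)^p/j^p$. Both fractions are in lowest terms, so $j=i^r$ and $j+1=(i+1)^r$ with $r=q/p$. The function $(i+1)^r-i^r$ is strictly increasing for $r>0$ and equals $1$ at $r=1$. Thus $p=q$ and $i=j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By (R3), choose a positive integer $C_i$ such that $|\rho(M(R_i^n(U)),\phi)|\le C_i$ for all $\phi$. Let $J_i$ be the connected sum of $2C_i$ left-handed trefoils. Each trefoil has $\rho_0=\frac43$, so $\rho_0(J_i)=\frac83C_i$. Define
\[
K^i=R_i^n(J_i).
\]

\smallskip
\noindent\textit{Step 1: Membership in the filtrations.}
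We use Proposition~\ref{prop:infection} repeatedly. The knot $J_i$ has zero Arf invariant, so $J_i\in\F_0$ and $K^i\in\F_n$. It is unknotted by changing negative crossings, so $J_i$ and $R_i(J_i)$ lie in $\Neg_0$. With Lemma~\ref{lem:patterns}(1) this gives $R_i(J_i)\in\B_0$, and hence $K^i\in\B_{n-1}$. Since $(p,1)$ cabling is infection on an unknot, every $K^i_{p,1}$ lies in $\F_n\cap\B_{n-1}$.

\smallskip
\noindent\textit{Step 2: The coefficient system.}
Suppose that a nontrivial linear combination of the cables lies in $\F_{n.5}+\B_{n+1}$. Repeating summands as needed, write it as
\[
L=\epsilon_1K^{i_1}_{p_1,1}\#\cdots\#\epsilon_mK^{i_m}_{p_m,1},\qquad m\ge1,\quad\epsilon_s=\pm1,
\]
where summands of opposite signs have different pairs $(i_s,p_s)$. Put $w_\pm=\sum_{\epsilon_s=\pm1}C_{i_s}$. Replacing $L$ by $-L$ if necessary, we may assume that $w_+\ge w_-$. In particular $w_+>0$.

Let $X$ and $G=\pi_1(X)$ be given by Theorem~\ref{thm:X}. Conjugation makes $H=H_1(G^{(1)};\Q)$ a $\Q[t^{\pm1}]$-module. Let
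\[
f(t)=\prod_{\epsilon_s=-1}\Delta_{i_s}(t^{p_s}),
\]
and define $G_0=G$, $G_1=G^{(1)}$, and
\[
G_2=\ker\bigl(G_1\to H\xrightarrow{\ f(t)\ }H\bigr),\qquad
G_{j+1}=\ker\bigl(G_j\to H_1(G_j;\Q)\bigr)\quad\text{for }j\ge2.
\]
These are normal subgroups of $G$ with torsion-free abelian successive quotients. Therefore $G/G_j$ is PTFA and $G^{(j)}\subset G_j$ for every $j$.

\smallskip
\noindent\textit{Step 3: Following the meridians.}
Fix a summand $s$ and write $(i,p)=(i_s,p_s)$. The corresponding boundary component $M(K^i)$ of $X$ contains nested knot exteriors
\[
E_0\supset E_1\supset\dots\supset E_n,\qquad E_j=E\bigl(R_i^{n-j}(J_i)\bigr).
\]
Let $\mu_j$ be the meridian of $E_j$. We claim that
\begin{equation}\label{eq:claim}
\mu_n\in G_n,\qquad\text{and}\qquad\mu_n\in G_{n+1}\ \text{ if and only if }\ \epsilon_s=-1.
\end{equation}

The group $\pi_1(E_j)$ is normally generated by $\mu_j$, and for $j<n$ its commutator subgroup contains $\mu_{j+1}$. So, for any $r$,
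\begin{equation}\label{eq:descend}
\mu_j\in G_r\ \Longrightarrow\ \pi_1(E_j)\text{ maps into }G_r\ \Longrightarrow\ \mu_{j+1}\in G_{r+1}.
\end{equation}
In particular $\mu_j\in G_j$ for all $j$. By Lemma~\ref{lem:patterns}(2), $\Delta_i$ annihilates $\mu_1$ in $\A(K^i)$. Since $\mu_0$ acts on $H$ as $t^{\pm p}$ and $\Delta_i$ is symmetric, $\Delta_i(t^p)$ annihilates the class $[\mu_1]\in H$.

If $\epsilon_s=-1$, then $\Delta_i(t^p)$ divides $f$. Thus $\mu_1\in G_2$, and~\eqref{eq:descend} gives $\mu_n\in G_{n+1}$.

If $\epsilon_s=+1$, we show by induction that $\mu_j\notin G_{j+1}$ for $0\le j\le n$. This holds for $j=0$ because $\mu_0$ represents $t^{\pm p}$. Suppose that it holds for some $j<n$. Then $\pi_1(E_j)$ has nontrivial image in the abelian group $G_j/G_{j+1}$, and $G^{(n)}\subset G_{j+1}\subset G^{(1)}$. By Lemma~\ref{lem:patterns}(2), $\mu_{j+1}$ generates the nonzero Alexander module of $E_j$. So Theorem~\ref{thm:X}(b), with $N=G_{j+1}$, shows that $\mu_{j+1}$ is nonzero in $H_1(G_{j+1};\Q)$. For $j\ge1$ this says that $\mu_{j+1}\notin G_{j+2}$. For $j=0$ it says that $[\mu_1]\ne0$ in $H$. This class is annihilated by $\Delta_i(t^p)$, which is coprime to $f$ by Lemma~\ref{lem:patterns}(3). Hence $f\cdot[\mu_1]\ne0$, that is, $\mu_1\notin G_2$. This proves~\eqref{eq:claim}.

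\smallskip
\noindent\textit{Step 4: The estimate.}
Let $\phi\colon G\to G/G_{n+1}$ be the quotient map. By~\eqref{eq:claim}, its restriction to the copy $E_n$ of $E(J_{i_s})$ in the $s$th summand has abelian image, and is nontrivial exactly when $\epsilon_s=+1$. In particular it kills the longitude of $J_{i_s}$. A composition of satellite operations is a satellite operation, so $K^i$ is obtained from $R_i^n(U)$ by a single infection with $J_i$. Proposition~\ref{prop:additivity} and (R2) now give
\[
\rho(M(K^{i_s}),\phi)=\delta_s+
\begin{cases}
\frac83C_{i_s}&\text{if }\epsilon_s=+1,\\
0&\text{if }\epsilon_s=-1,
\end{cases}
\]
where $\delta_s$ is a $\rho$-invariant of $M(R_{i_s}^n(U))$, so that $|\delta_s|\le C_{i_s}$. By Theorem~\ref{thm:X}(a),
\[
0=\sum_s\epsilon_s\,\rho(M(K^{i_s}),\phi)\ \ge\ \tfrac83w_+-(w_++w_-)\ \ge\ \tfrac23w_+\ >\ 0.
\]
This contradiction completes the proof.
\end{proof}

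\begin{remark}
We used only two properties of the $(p,1)$ cable pattern: it has winding number $p$, and it takes the unknot to the unknot. So Theorem~\ref{thm:main} holds, with the same knots $K^i$, for the satellites $\{P_p(K^i)\}_{i,p\ge1}$ formed from any patterns $P_1,P_2,\dots$ with these two properties.
\end{remark}

\begin{thebibliography}{CHH13}

\bibitem[Bla57]{Bla57}
R.~C. Blanchfield, \emph{Intersection theory of manifolds with operators with applications to knot theory}, Ann. of Math. (2) \textbf{65} (1957), 340--356.

\bibitem[Cha16]{Cha16}
J.~C. Cha, \emph{A topological approach to Cheeger--Gromov universal bounds for von Neumann $\rho$-invariants}, Comm. Pure Appl. Math. \textbf{69} (2016), 1154--1209.

\bibitem[CG85]{CG85}
J.~Cheeger and M.~Gromov, \emph{Bounds on the von Neumann dimension of $L^2$-cohomology and the Gauss--Bonnet theorem for open manifolds}, J. Differential Geom. \textbf{21} (1985), 1--34.

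\bibitem[CH05]{CH05}
T.~D. Cochran and S.~Harvey, \emph{Homology and derived series of groups}, Geom. Topol. \textbf{9} (2005), 2159--2191.

\bibitem[CHH13]{CHH13}
T.~D. Cochran, S.~Harvey, and P.~Horn, \emph{Filtering smooth concordance classes of topologically slice knots}, Geom. Topol. \textbf{17} (2013), 2103--2162.

\bibitem[CHL08]{CHL08}
T.~D. Cochran, S.~Harvey, and C.~Leidy, \emph{Link concordance and generalized doubling operators}, Algebr. Geom. Topol. \textbf{8} (2008), 1593--1646.

\bibitem[CHL09]{CHL09}
T.~D. Cochran, S.~Harvey, and C.~Leidy, \emph{Knot concordance and higher-order Blanchfield duality}, Geom. Topol. \textbf{13} (2009), 1419--1482.

\bibitem[CHL11]{CHL11}
T.~D. Cochran, S.~Harvey, and C.~Leidy, \emph{Primary decomposition and the fractal nature of knot concordance}, Math. Ann. \textbf{351} (2011), 443--508.

\bibitem[COT03]{COT03}
T.~D. Cochran, K.~E. Orr, and P.~Teichner, \emph{Knot concordance, Whitney towers and $L^2$-signatures}, Ann. of Math. (2) \textbf{157} (2003), 433--519.

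\bibitem[COT04]{COT04}
T.~D. Cochran, K.~E. Orr, and P.~Teichner, \emph{Structure in the classical knot concordance group}, Comment. Math. Helv. \textbf{79} (2004), 105--123.

\bibitem[CT07]{CT07}
T.~D. Cochran and P.~Teichner, \emph{Knot concordance and von Neumann $\rho$-invariants}, Duke Math. J. \textbf{137} (2007), 337--379.

\bibitem[DPR21]{DPR21}
C.~W. Davis, J.~Park, and A.~Ray, \emph{Linear independence of cables in the knot concordance group}, Trans. Amer. Math. Soc. \textbf{374} (2021), 4449--4479. Numbering refers to arXiv:1806.06225.

\bibitem[FPR19]{FPR19}
P.~Feller, J.~Park, and A.~Ray, \emph{On the Upsilon invariant and satellite knots}, Math. Z. \textbf{292} (2019), 1431--1452.

\bibitem[KKK21]{KKK21}
M.~H. Kim, S.-G. Kim, and T.~Kim, \emph{Primary decomposition of knot concordance and von Neumann rho-invariants}, Proc. Amer. Math. Soc. \textbf{149} (2021), 439--447.

\bibitem[KK08]{KK08}
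S.-G. Kim and T.~Kim, \emph{Polynomial splittings of metabelian von Neumann rho-invariants of knots}, Proc. Amer. Math. Soc. \textbf{136} (2008), 4079--4087.

\bibitem[Lit79]{Lit79}
R.~A. Litherland, \emph{Signatures of iterated torus knots}, Topology of low-dimensional manifolds, Lecture Notes in Math., vol.~722, Springer, 1979, pp.~71--84.

\bibitem[Str74]{Str74}
R.~Strebel, \emph{Homological methods applied to the derived series of groups}, Comment. Math. Helv. \textbf{49} (1974), 302--332.

\end{thebibliography}
\end{document}
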